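\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable multicolor vortex solitons of arbitrary charge in two-dimensional photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear stability of high-power multicolor vortex solitons whose humps occupy the perimeter of a square in a quadratic medium with an optical lattice. It is proved, for any lattice depth and phase mismatch, that a ring of $4n$ humps supports a stable vortex of charge $m$, $1\le m<2n$, if and only if $m>n$ or $m=n\le3$. Thus stable vortices of every charge exist, even in shallow lattices. We also show that only three of the stable types obey the charge-doubling rule of second-harmonic generation.
\end{abstract}

\maketitle

A bright beam carrying a phase dislocation is a fragile object in a focusing medium. In a uniform quadratic crystal, ring-shaped vortex solitons break up into fundamental solitons \cite{Firth}. A transverse modulation of the refractive index can prevent this by holding the fragments in place. The resulting lattice vortex solitons were predicted in discrete and continuous cubic models \cite{Predicted} and observed in photorefractive crystals \cite{Observed}.

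Xu, Kartashov, Crasovan, Mihalache, and Torner \cite{Xu} introduced their multicolor counterparts, made of coupled fundamental frequency (FF) and second-harmonic (SH) waves. Their simulations indicated that the four-hump vortex of unit charge is stable above a critical propagation constant. All the higher-order structures that they obtained, including those with eight humps, were unstable. Later numerical studies of quadratic media found stable vortices in trapping potentials and in quasi-phase-matched structures \cite{Quadratic}.

More is known about one-color lattices. Pelinovsky, Kevrekidis, and Frantzeskakis \cite{PKF} analyzed square rings in the weakly coupled discrete cubic equation. There the eight-site vortex is stable for charge three and unstable for charges one and two. The double-charge vortex can be stabilized by changing the central site or the contour \cite{Double}. Sakaguchi and Malomed \cite{SM} simulated rings in continuous cubic and saturable lattices. They found stability when the phase step between neighboring humps exceeds $\pi/2$, and left the marginal step $\pi/2$ undecided. The four-hump vortex has exactly this step. We know of no proof of stability for any vortex in the model of Ref.~\cite{Xu}.

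Here we decide which square rings in that model support stable vortices at high power, including all the marginal ones. The marginal rings with 4, 8, and 12 humps are stabilized by small displacements of the humps, which have no analog in a discrete model. All larger marginal rings are unstable. We use the multi-hump reduction of Floer and Weinstein and of Oh \cite{FWO}, and the counting of negative-energy modes \cite{Index}. The one substantial result taken from elsewhere is the nondegeneracy of the soliton of the uniform medium \cite{CW}.

We consider the equations of Ref.~\cite{Xu} for type I second-harmonic generation, with the standard diffraction coefficients $d_1=-1$ and $d_2=-1/2$:
\begin{align}
i\partial_\xi q_1&=-\tfrac12(\partial_\eta^2+\partial_\zeta^2)q_1-q_1^*q_2e^{-i\beta\xi}-pRq_1,\nonumber\\
i\partial_\xi q_2&=-\tfrac14(\partial_\eta^2+\partial_\zeta^2)q_2-q_1^2e^{i\beta\xi}-2pRq_2.\label{model}
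\end{align}
Here $\beta$ is the phase mismatch, $p>0$ is the lattice depth, and $R=\cos(2\pi\eta/T)\cos(2\pi\zeta/T)$. The energy flow $U=\iint(|q_1|^2+|q_2|^2)\,d\eta\,d\zeta$ is conserved. The maxima of $R$ form a square grid of spacing $a=T/\sqrt2$. We use only that $R$ is smooth, has the symmetries of this grid, and has nondegenerate maxima at its sites. The results therefore hold also for the subgrid with $a=T$, whose smallest ring is an on-site vortex.

Let $b$ be the FF propagation constant. We align the axes with the grid, multiply the transverse coordinates by $\sqrt{2b}$, and call them $x$. The grid spacing becomes $L=a\sqrt{2b}$. With $t=b\xi$, $q_1=(b/2)\psi_1e^{ib\xi}$, and $q_2=b\psi_2e^{i(2b+\beta)\xi}$, Eqs.~(\ref{model}) read
\begin{equation}
iM\partial_t\psi=A\psi-B(\psi,\psi)=S'(\psi),\label{scaled}
\end{equation}
where
\begin{gather*}
M={\rm diag}(1,2),\quad A=-\nabla^2+M^2+W,\quad W=b^{-1}{\rm diag}(-pR,\,2\beta-4pR),\\
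B(f,g)=\tfrac12(f_1^*g_2+g_1^*f_2,\;f_1g_1),\quad
S(\psi)=\tfrac12\langle A\psi,\psi\rangle-\tfrac13\tau(\psi,\psi,\psi).
\end{gather*}
The scalar product is $\langle f,g\rangle={\rm Re}\int(f_1g_1^*+f_2g_2^*)$, and $\tau(f,g,h)=\langle B(f,g),h\rangle$ is symmetric in its arguments. The action $S$ is invariant under $\psi\mapsto e^{i\theta M}\psi$. Derivatives of $W$ of order $k$ are $O(L^{-2-k})$. At a site, $\nabla W=0$ and $\partial_k\partial_lW=\gamma L^{-4}\delta_{kl}M^2$, with $\gamma=2a^4p(2\pi/T)^2>0$.

Solitons satisfy $S'(\psi)=0$. Their small perturbations obey
\begin{equation}
\partial_tz=\mathcal Lz,\qquad \mathcal L=-iM^{-1}H_\psi,\qquad H_\psi=A-2B(\psi,\cdot).\label{lin}
\end{equation}
We call $\psi$ {\it linearly stable} if the spectrum of $\mathcal L$ is purely imaginary and every solution of Eq.~(\ref{lin}) satisfies
\[
\sup_t\,{\rm dist}_{H^1}\big(z(t),\mathbb R\,iM\psi\big)\le C_\psi\|z(0)\|_{H^1}.
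\]
Thus only the overall phase may drift. No symmetry is imposed on $z$. We call $\psi$ {\it linearly unstable} if $\mathcal L$ has an eigenvalue with positive real part.

The building block is the soliton of the uniform medium. Theorem 1.1 of Chen and Wang \cite{CW}, in dimension two and with their parameter $\alpha=4$, states the following. The equation $(-\nabla^2+M^2)\Phi=B(\Phi,\Phi)$ has a unique positive radial $H^1$ solution, which is smooth and decays exponentially with all its derivatives. On real functions, $H_0=-\nabla^2+M^2-2B(\Phi,\cdot)$ has exactly one negative eigenvalue, and its kernel is spanned by the components of $\nabla\Phi$. We put $Q=\|M\Phi\|^2/2$.

Now let $x_0,\dots,x_{N-1}$, $N=4n$, be the consecutive sites on the perimeter of a square of side $nL$. The site $x_0$ is a corner, and indices are cyclic. Fix an integer $m$ with $1\le m<2n$, and let $\Delta=2\pi m/N$. A {\it ring vortex} is a family of solitons, defined for an unbounded set of values of $b$, such that
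\begin{equation}
\Big\|\psi-\sum_je^{ij\Delta M}\Phi(\cdot-x_j)\Big\|_{H^2}\to0\quad\text{as }b\to\infty.\label{ring}
\end{equation}
Its energy flow is $U=(NQ/4+o(1))b$. Its charges $m_1$ and $m_2$ are the winding numbers of $\psi_1$ and $\psi_2$ along the perimeter. They count all the enclosed dislocations, which need not merge into one core.

\medskip\noindent{\bf Theorem.} {\it Fix $p>0$, $\beta$, $n\ge1$, and $1\le m<2n$. The following statements hold for all sufficiently large $b$.

(a) A ring vortex exists if $m\ne n$. A ring vortex with the symmetry of the square exists if $m=n\le4$.

(b) Every ring vortex with $m>n$ is linearly stable. So are the vortices constructed in (a) for $m=n=1,2,3$.

(c) Every ring vortex with $m<n$ or with $m=n\ge4$ is linearly unstable.

(d) The stable vortices in (b) have $m_1=m$. They have $m_2=2m-N$ if $m>n$, and $m_2=2m$ if $m=n$.}
\medskip

The case $m=n=1$ is the vortex of Ref.~\cite{Xu}. Eight humps support stable vortices of charges two and three, and any charge $m\ge3$ is stable on a ring with $n=m-1$. For $m=n\ge5$ we do not assert existence; part (c) says that no stable ring vortex exists.

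In the proof, constants do not depend on $L$, the symbol $o(\cdot)$ refers to $L\to\infty$, and $f\asymp g$ means $cg\le f\le Cg$. Norms and error terms of functions are taken in $L^2$ unless indicated. We use the abbreviations
\[
\kappa=1-L^{-1},\quad\mu=\gamma QL^{-4},\quad\epsilon=Le^{-L},\quad\epsilon_2=Le^{-\sqrt2L},\quad\nu=e^{-0.95L},\quad\rho=e^{-0.43L}.
\]

We begin with a single hump. On imaginary functions, $H_0$ acts as a matrix Schr\"odinger operator with negative off-diagonal entries and the positive null vector $M\Phi$. By the Perron--Frobenius theorem it is nonnegative there, with a simple kernel. Hence $\ker H_0={\rm span}\{iM\Phi,\nabla\Phi\}$. Scaling shows that $h_*=\Phi+x\cdot\nabla\Phi/2$ satisfies $H_0h_*=-M^2\Phi$ and $\langle M^2\Phi,h_*\rangle=Q>0$. Since there is only one negative eigenvalue,
\begin{equation}
\langle H_0z,z\rangle>0\quad\text{for all }z\ne0\text{ orthogonal to }M^2\Phi,\ iMh_*,\ \nabla\Phi.\label{pos0}
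\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it For large $L$ there are real functions $\phi=(u,v)$ and $h$, with the symmetry of the square about the origin, such that $S'(\phi)=0$, $H_\phi h=-M^2\phi$, and $(\phi,h)\to(\Phi,h_*)$ in $H^2$. With $r=|x|$,
\begin{equation}
|u|\le C(1+r)^{-1/2}e^{-\kappa r},\qquad|v|\le Ce^{-2\kappa r},\qquad|h|\le Ce^{-0.98r},\label{upper}
\end{equation}
and the derivatives of $u$ and $v$ obey the same bounds. In any disk $r\le C'L$,
\begin{equation}
u\ge c(1+r)^{-1/2}e^{-r},\qquad v\ge ce^{-2r},\label{lower}
\end{equation}
and $u=(c_0+o(1))K_0(r)$ as $r,L\to\infty$. Here $K_0$ is the Macdonald function and $c_0=(2\pi)^{-1}\int e^{e\cdot x}\Phi_1\Phi_2\,dx$, with $|e|=1$.}

\smallskip\noindent{\it Proof.} The operator $H_0$ is invertible on real symmetric functions, and $W=O(L^{-2})$. The implicit function theorem gives $\phi$ and $h$. Outside a fixed disk, Kato's inequality gives $\nabla^2|\phi|\ge0.99|\phi|$ and $\nabla^2|h|\ge0.99|h|-4|\phi|$. By comparison, both functions are $O(e^{-0.98r})$. The SH equation then gives $v=O(e^{-1.96r})$, so that $uv=O(e^{-2.9r})$.

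Let $G_l$ be the inverse of $-\nabla^2+l^2+W_{ll}$, for $l=1,2$. By the maximum principle, its kernel lies between the functions $(2\pi)^{-1}K_0(l\kappa_\pm|x-x'|)$, where $\kappa_\pm=1\pm CL^{-2}$. The formula $u=G_1(uv)$ gives the upper bound on $u$. Since $(\kappa_\pm-1)r\to0$ for $r\le C'L$, dominated convergence gives the asymptotic formula. Together with $u\to\Phi_1$, it implies the lower bound on $u$.

Next, $u^2\le Cr^{-1}e^{-2\kappa r}$, while $(-\nabla^2+4+W_{22})e^{-2\kappa r}\ge2\kappa r^{-1}e^{-2\kappa r}$. This gives the upper bound on $v$. For the lower bound at $r\ge1$, restrict the integral $v=G_2(u^2)/2$ to a rectangle of length $r/3$ and width $\sqrt r$ around the middle of the segment $[0,x]$. There $|x'|+|x-x'|\le r+C$, so the integrand is at least $cr^{-3/2}e^{-2r}$. For $r\le1$ use $v\to\Phi_2$. Interior elliptic estimates give the bounds on derivatives. $\square$
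\medskip

We now place one hump at each site of the ring, with phase $\theta_j$ and displacement $y_j$, where $|y|\le1$:
\[
\phi_j=e^{i\theta_jM}\phi(\cdot-x_j-y_j),\quad\Psi=\sum_j\phi_j,\quad F(\theta,y)=S(\Psi),\quad E(\theta,y)=S'(\Psi).
\]
Let $u_j$ and $v_j$ be the corresponding translates of $u$ and $v$, and let $r_j=|x-x_j|$. The phase and amplitude modes of a hump are $g_j=iM\phi_j$ and $h_j=e^{i\theta_jM}h(\cdot-x_j-y_j)$. Bond $j$ joins $x_{j-1}$ to $x_j$. It has direction $e_j$ and phase step $\Delta_j=\theta_j-\theta_{j-1}$, with $\theta_{j+N}=\theta_j+2\pi m$. The unit vector from $x_j$ to $x_k$ is $e_{jk}$.

For two sites at distance $d$ one has $\|e^{-\kappa(r_j+r_k)}\|\le Cde^{-d}$. To see this, use $r_j+r_k\ge d$ in the disk $r_j\le2d$ and $r_j+r_k\ge r_j$ outside it. The bound is $O(\epsilon)$ for neighbors and $O(\epsilon_2)$ for all other pairs. The residual is
\begin{equation}
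E=\sum_jP_j-2\sum_{j<k}B(\phi_j,\phi_k),\qquad P_j=[W(x)-W(x-y_j)]\phi_j.\label{E}
\end{equation}
Thus $E$ and its $\theta$-derivatives are $O(\epsilon+L^{-4}|y|)$. Its first and second derivatives that involve $y$ are $O(L^{-4})$.

At $y=0$ we have $A\phi_j=B(\phi_j,\phi_j)$, and expansion of the action gives the exact formula
\begin{align}
F(\theta,0)={}&NS(\phi)-\sum_{j<k}J_{jk}\cos(\theta_j-\theta_k)-\frac12\sum_{j<k}\cos2(\theta_j-\theta_k)\int u_j^2v_k\nonumber\\
&-\sum_l\sum_{j<k;\;j,k\ne l}\cos(\theta_j+\theta_k-2\theta_l)\int u_ju_kv_l,\label{F}
\end{align}
where $J_{jk}=\int u_jv_ju_k$. By Eq.~(\ref{upper}) and the Cauchy--Schwarz inequality, the integrals in the last two sums are $O(\epsilon^2)$. The last one is $O(\epsilon\epsilon_2)$ unless both $j$ and $k$ are neighbors of $l$.

By Lemma 1, $u(x-de)/K_0(d)\to c_0e^{e\cdot x}$, and this ratio is bounded by $C(1+r)^{1/2}e^r$. Therefore $J_{jk}=(2\pi c_0^2+o(1))K_0(|x_j-x_k|)$ and $\int u_k\nabla(u_jv_j)=-J_{jk}(e_{jk}+o(1))$. Since $\partial_{y_j}F=-\langle E,\nabla\phi_j\rangle$,
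\begin{equation}
\partial_{y_j}F(\theta,0)=-\sum_{k\ne j}J_{jk}(e_{jk}+o(1))\cos(\theta_j-\theta_k)+O(\epsilon^2).\label{force}
\end{equation}
This is a trigonometric polynomial of fixed degree, so it may be differentiated in $\theta$. By symmetry, all pairs at distance $L$, $\sqrt2L$, or $\sqrt5L$ have a common coupling, denoted $J$, $J_2$, or $J_5$. These satisfy
\begin{gather}
J\asymp L^{-1/2}e^{-L},\qquad J_2\asymp L^{-1/2}e^{-\sqrt2L},\qquad J_5\asymp L^{-1/2}e^{-\sqrt5L},\nonumber\\
\epsilon^2=o(J^2/\mu),\qquad\epsilon\epsilon_2=o(JJ_2/\mu),\qquad JJ_2/\mu=o(J_5).\label{scales}
\end{gather}
Pairs at distance $2L$ or more have $J_{jk}=O(\epsilon^2)$.

The derivatives of $F-\sum_jS(\phi_j)$ up to third order are $O(\nu)$. Also, $S(\phi_j)={\rm const}+\frac12\int W(x+y_j)\phi\cdot\phi\,dx$ does not depend on $\theta$. Hence $\mu$ is the stiffness with which the lattice holds a hump:
\begin{equation}
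\partial_y^2F=\mu(I+o(1)).\label{pin}
\end{equation}

To pass from $\Psi$ to a soliton, let $\Pi$ be the orthogonal projection onto the complement of $\mathcal T={\rm span}\{g_j,\nabla\phi_j\}$. Then
\begin{equation}
\|z\|_{H^2}\le C\big(\|\Pi H_\Psi z\|+\|(1-\Pi)z\|\big).\label{inv}
\end{equation}
Otherwise there is a sequence with $L\to\infty$ and $\|z\|_{H^2}=1$ along which the right side tends to zero. Since $H_\Psi$ is $o(1)$ on $\mathcal T$, we get $H_\Psi z\to0$. The weak limits $z^{(j)}$ of $e^{-i\theta_jM}z(\cdot+x_j+y_j)$ belong to $\ker H_0$ and are orthogonal to it, so they vanish. Then $B(\Psi,z)\to0$ and $Az\to0$, a contradiction.

The self-adjoint operator $\Pi H_\Psi\Pi$ is thus uniformly invertible on the range of $\Pi$. By contraction, there is a unique small $w(\theta,y)\perp\mathcal T$ with $\Pi S'(\Psi+w)=0$. It is continuous in $(\theta,y)$, and $\|w\|_{H^2}\le C(\epsilon+L^{-4}|y|)$. With $w$ held fixed,
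\begin{equation}
S(\Psi+w)=F+\langle E,w\rangle-\tau(\Psi,w,w)+\text{terms independent of }\Psi.\label{frozen}
\end{equation}
So $\Psi+w$ is a soliton exactly when the torques $t_j$ and forces $f_j$ vanish, where
\begin{equation}
(t,f)=\partial F+\langle\partial E,w\rangle-\tau(\partial\Psi,w,w),\qquad\partial=(\partial_\theta,\partial_y).\label{tf}
\end{equation}
Conversely, the implicit function theorem applied to the conditions $\psi-\Psi\perp\mathcal T$ puts every ring vortex in this form, with $\theta_j-j\Delta\to0$ and $y\to0$.

Equations (\ref{force}) and (\ref{pin}) give $f=\mu(y+o(|y|))+O(J)$. Every ring vortex therefore has $y=O(L^4J)$. From now on we assume $|y|\le L^4\epsilon$, so that
\begin{equation}
\|w\|_{H^2}\le C\epsilon,\qquad t=\partial_\theta F(\theta,0)+O(\nu^2).\label{crude}
\end{equation}

Suppose $m\ne n$, and write $\theta_j=j\Delta+\vartheta_j$ with $\vartheta_0=\vartheta_N=0$. Then
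\[
t_j/J=\cos\Delta\,(2\vartheta_j-\vartheta_{j-1}-\vartheta_{j+1})+O(|\vartheta|^2+e^{-0.4L}).
\]
Measure $\vartheta$ in units of $e^{-0.3L}$ and $y$ in units of $L^4\epsilon$. After normalization, $(t_1,\dots,t_{N-1},f)$ converges uniformly on the unit ball to an invertible linear map. By Brouwer's theorem it has a zero. At this zero, $S'(\Psi+w)\in\mathcal T$ is orthogonal to all the basis vectors of $\mathcal T$ except possibly $g_0$. By phase invariance it is also orthogonal to $iM(\Psi+w)=\sum_jg_j+o(1)$, so it vanishes. This proves (a) for $m\ne n$.

For $m=n$ the linear term is absent, and we need the reduced equations to much higher accuracy. Write $\Delta_j=\pi/2+\delta_j$, so that $\sum_j\delta_j=0$. For $n\ge3$, call a bond a {\it corner bond} if it touches a corner. For such a bond, let $\hat\delta_j$ be the sum of the two $\delta$'s at that corner; for other bonds put $\hat\delta_j=0$. The pairs at distance $\sqrt5L$ are the ends of the three-bond arcs that turn a corner. Let $k_j$ be the number of these arcs that contain bond $j$. Then $k_j=2$ for all $j$ if $n=3$, while $k_1=2$ and $k_2=1$ if $n\ge4$.

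\medskip\noindent{\bf Lemma 2.} {\it Let $m=n$, $|\vartheta|\le\rho$, and $|y|\le L^4\epsilon$. Then
\begin{equation}
f_j=\mu y_j+J_2\sum_{k:\,|x_k-x_j|=\sqrt2L}e_{jk}+o(J_2+\mu|y|).\label{f2}
\end{equation}
If $n\ge3$, then also $t_j=I_j-I_{j+1}+O(\epsilon\epsilon_2)+o(J|y|)$, where
\begin{equation}
I_j=J\cos\delta_j-Je_j\cdot(y_j-y_{j-1})-J_2\sin\hat\delta_j-k_jJ_5.\label{I}
\end{equation}}

\noindent{\it Proof.} We first show that an approximate parity removes the leading contribution of $w$ to Eq.~(\ref{tf}). Choose a real smooth function $\chi$, bounded with its derivatives uniformly in $L$, that equals $(-1)^j$ in each disk $r_j\le0.49L$. Define the symmetric operator $\mathcal Cz=(\chi z_1^*,z_2^*)$. Inside the disks, $\mathcal CB(f,g)=B(\mathcal Cf,\mathcal Cg)$.

Since $e^{2i\theta_j}=(-1)^j+O(\rho)$, the functions $\phi_j$, $\nabla\phi_j$, and $\partial_yP_j$ are even under $\mathcal C$, and $g_j$ is odd. The errors are $O(\rho)$ in $L^2$ and $L^\infty$. The nearest-neighbor part of the residual, $E^{\rm nn}=-2\sum_jB(\phi_{j-1},\phi_j)$, consists of FF terms $e^{i(2\theta_j-\theta_k)}u_kv_j$ and SH terms $e^{i(\theta_j+\theta_k)}u_ju_k$, with $k=j\pm1$. Each FF term is $O(\rho\epsilon)$ outside the $j$th disk. Hence $E^{\rm nn}$ is odd and $\partial_\theta E^{\rm nn}$ is even, with errors $O(\rho\epsilon)$. The remainder $E-E^{\rm nn}$ and its $\theta$-derivatives are $O(\epsilon')$, where $\epsilon'=\epsilon_2+L^{-4}|y|$. Note that $\rho\epsilon=o(L^{-4}\epsilon_2)$.

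The correction satisfies
\begin{equation}
Aw=-E+2B(\Psi,w)+B(w,w)+\varphi,\qquad\varphi\in\mathcal T,\quad\|\varphi\|\le C\epsilon.\label{w}
\end{equation}
Let $\ell(x)=0.9\min(0.49L,r_0,\dots,r_{N-1})$. By Eq.~(\ref{upper}), the FF component of the right side is still $O(\epsilon)$ after multiplication by $e^\ell$. Test the FF equation with $e^{2\ell}w_1$. Since $|\nabla\ell|\le0.9<1$, this gives $\|e^\ell w_1\|_{H^1}\le C\epsilon$. So $w_1$ is $O(\rho\epsilon)$ in $H^1$ outside the disks, where $\nabla\chi$ is supported.

It follows that $H_\Psi\mathcal Cw=\mathcal CH_\Psi w+O(\rho\epsilon)$. Equation (\ref{w}) now gives $\Pi H_\Psi(w+\mathcal Cw)=O(\epsilon')$. Also $(1-\Pi)\mathcal Cw=O(\rho\epsilon)$. By Eq.~(\ref{inv}), $\|w+\mathcal Cw\|_{H^2}\le C\epsilon'$, so $w$ is odd to this accuracy. Consequently,
\[
\langle\partial_\theta E,w\rangle=O(\epsilon\epsilon'),\qquad\tau(g_j,w,w)=O(\epsilon\epsilon'),\qquad\langle\partial_yE,w\rangle=O(L^{-4}\epsilon').
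\]
For the middle estimate we used $\tau(\mathcal Cg_j,\mathcal Cw,\mathcal Cw)=\tau(g_j,w,w)+O(\rho\epsilon^2)$. These terms, and $\tau(\partial_y\Psi,w,w)=O(\epsilon^2)$, are within the stated errors.

It remains to expand $\partial F$. Equation (\ref{f2}) follows from Eqs.~(\ref{force}) and (\ref{pin}), because $J\cos\Delta_j=O(J\rho)=o(J_2)$. In the $\theta$-derivative of Eq.~(\ref{F}), the pairs at distances $L$, $\sqrt2L$, and $\sqrt5L$ give the first, third, and fourth terms of Eq.~(\ref{I}). Every other term either has a coefficient $O(\epsilon\epsilon_2)$, or has a coefficient $O(\epsilon^2)$ and a phase within $O(\rho)$ of a multiple of $\pi$. All of them contribute $O(\epsilon\epsilon_2)$. Finally, the part of $F$ linear in $y$ is $J\sum_j\cos\Delta_j\,e_j\cdot(y_j-y_{j-1})+o(J|y|)$, by Eq.~(\ref{force}). It gives the second term of Eq.~(\ref{I}). The higher terms in $y$ contribute $O(\nu|y|^2)=o(J|y|)$ to the torque. $\square$
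\medskip

We construct the vortices with $m=n\le4$ in a symmetric class. Each reflection $\varsigma$ of the square maps $x_j$ to $x_{l-j}$, with $l$ a multiple of $n$. The transformation $z(x)\mapsto e^{il\pi M/2}z^*(\varsigma x)$ preserves $S$. It fixes $\Psi$ if $\vartheta_{l-j}=-\vartheta_j$ and $y_{l-j}$ is the mirror image of $y_j$. We impose these conditions for all four reflections. By uniqueness $w$ is fixed as well, so $(t,f)$ satisfies the same linear conditions as $(\vartheta,y)$.

For $n=1,2$ the conditions force $\vartheta=0$ and $t=0$. Equation (\ref{f2}) and Brouwer's theorem give a zero of $f$ with $y=O(J_2/\mu)$.

For $n=3$ one phase is left, with $\delta_0=\delta_1=\delta_3$ and $\delta_2=-2\delta_1$. Measure $\delta_1$ in units of $J/\mu$ and $y$ in units of $J_2/\mu$. By Lemma 2 and Eq.~(\ref{scales}), the pair $(\mu t_1/JJ_2,\,f/J_2)$ converges locally uniformly to an invertible affine map. We compute its zero. By Eq.~(\ref{f2}), the corners stay in place, and the two neighbors of each corner move directly away from each other, each by $J_2/\mu$. This lengthens a corner bond by $J_2/(\sqrt2\mu)$ and shortens a middle bond by twice that amount. The condition $I_1=I_2$ becomes $2J_2\delta_1=-3JJ_2/(\sqrt2\mu)$. Brouwer's theorem gives a soliton with
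\begin{equation}
\delta_1=-(c_*+o(1))J/\mu,\qquad c_*=\frac{3}{2\sqrt2},\qquad y=O(J_2/\mu).\label{twelve}
\end{equation}

For $n=4$ one has $\delta_0=\delta_1=-\delta_2$. If $\delta_1=O(J_5/J_2)$ and $y=O(J_2/\mu)$, then $t_1=-2J_2\delta_1-J_5+o(J_5)$. The same argument gives a soliton, and (a) is proved.

We turn to stability. Let $\psi=\Psi+w$ be any ring vortex, and put $H=H_\psi$. Since $S'(\psi)=0$, two differentiations of Eq.~(\ref{frozen}) give
\[
\langle H\partial\Psi,\partial'\Psi\rangle=\partial\partial'F+\langle\partial\partial'E,w\rangle-\tau(\partial\partial'\Psi,w,w).
\]
For $g_\alpha=\sum_j\alpha_jg_j$, it follows that
\begin{equation}
K[\alpha]:=\langle Hg_\alpha,g_\alpha\rangle=\sum_{j<k}J_{jk}\cos(\theta_j-\theta_k)(\alpha_j-\alpha_k)^2+O(\epsilon^2+\nu|y|)|\alpha|^2.\label{K}
\end{equation}
The error is always $O(\nu^2)|\alpha|^2$. In the same way,
\begin{equation}
\langle H\partial_y\Psi,\partial_y\Psi\rangle=\mu(I+o(1)),\qquad\langle H\partial_\theta\Psi,\partial_y\Psi\rangle=\partial_\theta\partial_yF(\theta,0)+o(J).\label{mixed}
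\end{equation}
The identity $H\partial\Psi=\partial E-2B(w,\partial\Psi)$ and Lemma 1 also give
\begin{equation}
Hg_j=O(\epsilon),\qquad H\nabla\phi_j=O(L^{-4}),\qquad Hh_j=-M^2\phi_j+O(\nu).\label{modes}
\end{equation}
The next lemma reduces stability to the signs of these forms.

\medskip\noindent{\bf Lemma 3.} {\it For large $L$ the following hold.

(i) If $\langle Hz,z\rangle$ is negative definite on a subspace of $H^1$ of dimension $2N-1$, then $\psi$ is linearly stable.

(ii) If the matrix $K$ of Eq.~(\ref{K}) has an eigenvalue at least $e^{-1.85L}$, then $\psi$ is linearly unstable.}

\smallskip\noindent{\it Proof.} Let $\omega(f,g)=\langle iMf,g\rangle$, so that $\omega(\mathcal Lf,g)=\langle Hf,g\rangle$. The operator $\mathcal L$ is a bounded perturbation of the free generator. It generates a group on $L^2$ and $H^1$ that preserves $\omega$ and $\langle Hz,z\rangle$. Let $X_0={\rm span}\{g_j,h_j\}$, and let $Y_0$ be its $\omega$-orthogonal complement. We have $\omega(h_j,g_j)=Q_L:=\langle M^2\phi,h\rangle\to Q$, and pairings between different sites are $O(\nu)$. So the projections of the splitting $X_0\oplus Y_0$ are uniformly bounded.

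We claim that
\begin{equation}
\langle Hz,z\rangle\ge cL^{-4}\|z\|_{H^1}^2\quad\text{on }Y_0\cap H^1.\label{coer}
\end{equation}
On the subspace $Y_1\subset Y_0$ orthogonal to all $\nabla\phi_j$, this holds without the factor $L^{-4}$. Otherwise, take a sequence in $Y_1$ with $\|z\|_{H^1}=1$ and $\limsup\langle Hz,z\rangle\le0$. Weak lower semicontinuity on disjoint disks gives $\sum_j\langle H_0z^{(j)},z^{(j)}\rangle\le0$ for the local weak limits. They vanish by Eq.~(\ref{pos0}). Then $\langle Hz,z\rangle=\langle Az,z\rangle+o(1)$, a contradiction.

The orthogonal complement of $Y_1$ in $Y_0$ is spanned by the projections of the $\nabla\phi_j$ onto $Y_0$. By spatial parity, these differ from $\nabla\phi_j$ by $O(\nu)$ in $H^2$. Let $\tilde y$ be the coefficients of $z$ in these directions, and let $z'$ be its component in $Y_1$. Equations (\ref{mixed}) and (\ref{modes}) give
\[
\langle Hz,z\rangle\ge\tfrac12\mu|\tilde y|^2-CL^{-4}|\tilde y|\,\|z'\|+c\|z'\|_{H^1}^2,
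\]
which proves Eq.~(\ref{coer}).

Next we correct $X_0$ to an invariant subspace. Write $\mathcal L$ in blocks relative to $X_0\oplus Y_0$. By Eq.~(\ref{modes}), $\mathcal L_{XX}=\mathcal N+O(\nu)$, where $\mathcal Nh_j=g_j$ and $\mathcal Ng_j=0$. Also $\mathcal L_{YX}=O(\nu)$, and then $\mathcal L_{XY}=O(\nu)$ by the symmetry of $H$. Put $D=\mathcal L_{YY}$. The equation $Dz=f$ means that $\langle Hz,z'\rangle=\omega(f,z')$ for all $z'\in Y_0\cap H^1$. By Eq.~(\ref{coer}), the Lax--Milgram theorem, and elliptic regularity, $\|D^{-1}f\|_{H^2}\le CL^4\|f\|$.

The graph of a map $G:X_0\to Y_0\cap H^2$ is invariant if
\[
DG-G\mathcal N=\mathcal R(G):=-\mathcal L_{YX}+G(\mathcal L_{XX}-\mathcal N)+G\mathcal L_{XY}G.
\]
Since $\mathcal N^2=0$, it suffices to solve $G=D^{-1}\mathcal R(G)+D^{-2}\mathcal R(G)\mathcal N$. This is a contraction in a ball of radius $CL^8\nu$. Let $X$ be the resulting graph and $Y$ its $\omega$-orthogonal complement. Both are invariant, they are complementary, and they are orthogonal for the form $\langle H\cdot,\cdot\rangle$. The $X_0$-component of any $z\in Y$ is $O(L^8\nu)\|z\|$, so Eq.~(\ref{coer}) holds on $Y$ too.

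Under the hypothesis of (i), project the negative subspace onto $X$ along $Y$. The projection does not increase the form, so its image is a negative subspace of dimension $2N-1$. The null vector $iM\psi$ of $H$ lies in $X$, because the form is positive on $Y$. Since $\dim X=2N$, the form is negative definite on $X/\mathbb R\,iM\psi$. It is conserved separately on this quotient and on $Y$, and up to sign it defines an equivalent norm on each. The flow is therefore bounded on both spaces for all $t\in\mathbb R$. This proves (i).

For (ii), use the coordinates $\sum_j(\alpha_jg_j+s_jh_j)$ on $X_0$. The flow on $X$ has generator $\mathcal L_{XX}+\mathcal L_{XY}G$. Since $\omega(\mathcal Lg_k,g_j)=K_{jk}$, it takes the form
\[
\dot\alpha=s+O(\nu)\alpha+O(\nu)s,\qquad\dot s=\big(K/Q_L+O(L^8\nu^2)\big)\alpha+O(\nu)s.
\]
Eliminating $s$, we find that bounded eigenvalues $\lambda$ are the zeros of
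\[
\det\big[\lambda^2-K/Q_L+O(\nu|\lambda|+L^8\nu^2)\big],
\]
where the remainder is a polynomial in $\lambda$. Let $\lambda_0>0$ be such that $Q_L\lambda_0^2$ is the largest eigenvalue of $K$. Choose a circle centered at $\lambda_0$, with radius between $\lambda_0/4$ and $\lambda_0/2$, that stays at distance $c\lambda_0$ from the $2N$ zeros of $\det(\lambda^2-K/Q_L)$. Since $K$ is symmetric, $\|(\lambda^2-K/Q_L)^{-1}\|\le C\lambda_0^{-2}$ on this circle. The remainder is $o(\lambda_0^2)$ there, because $\lambda_0\ge ce^{-0.925L}$. By the matrix form of Rouch\'e's theorem, an eigenvalue lies inside the circle. $\square$
\medskip

We apply Lemma 3 with $\sum_j\alpha_j=0$, and write $\sigma_j=\alpha_j-\alpha_{j-1}$, so that $|\sigma|\asymp|\alpha|$. If $m\ne n$, then
\[
K[\alpha]=J(\cos\Delta+o(1))|\sigma|^2.
\]
For $m<n$, Lemma 3(ii) gives instability. For $m>n$, take $z=g_\alpha+\sum_js_jh_j$. By Eq.~(\ref{modes}),
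\[
\langle Hz,z\rangle\le-cJ|\alpha|^2+C\epsilon|\alpha||s|-\tfrac12Q|s|^2.
\]
This form in $2N-1$ variables is negative definite, since $\epsilon^2=o(J)$. The vortex is stable.

For $m=n\le3$ we also let the humps move, and take $z=g_\alpha+\sum_js_jh_j+\tilde y\cdot\partial_y\Psi$. By Eqs.~(\ref{force}) and (\ref{mixed}), the cross term between phases and displacements is
\[
2J\sum_j\tilde y_j\cdot V_j+o(J)|\alpha||\tilde y|,\qquad V_j=\sigma_{j+1}e_{j+1}-\sigma_je_j.
\]
Choose $\tilde y_j=-(J/\mu)V_j$. The cross terms containing $s$ are $O(\epsilon|\alpha||s|+L^{-4}|\tilde y||s|)$. Using $\epsilon^2=o(J^2/\mu)$, we obtain
\begin{equation}
\langle Hz,z\rangle\le K[\alpha]-\frac{J^2}{\mu}\sum_j|V_j|^2-\frac Q2|s|^2+o(J^2/\mu)|\alpha|^2.\label{elastic}
\end{equation}
The second term is the stabilizing mechanism. A phase perturbation produces forces on the humps. The lattice is soft on the scale of a narrow hump, so their response exceeds the other second-order effects by a power of $L$.

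In Eq.~(\ref{K}) the pairs at distance $\sqrt2L$ are in antiphase, or nearly so, and their contribution is nonpositive. The more distant pairs and the error contribute $O(\epsilon^2)|\alpha|^2$, because $y=O(J_2/\mu)$. For $n=1,2$ the nearest-neighbor terms vanish. Moreover, $V=0$ would make $\sigma_je_j$ independent of $j$, which forces $\sigma=0$ because the ring has corners. The right side of Eq.~(\ref{elastic}) is thus negative definite.

For $n=3$, Eq.~(\ref{twelve}) gives $J\cos\Delta_j=(c_*+o(1))J^2/\mu$ on corner bonds and $-(2c_*+o(1))J^2/\mu$ on middle bonds. Let $\sigma_1,\sigma_2,\sigma_3$ refer to one side of the square. That side contributes $\sigma_1^2+\sigma_3^2+(\sigma_1-\sigma_2)^2+(\sigma_3-\sigma_2)^2$ to $\sum_j|V_j|^2$. Its total leading contribution to Eq.~(\ref{elastic}) is
\[
-\frac{J^2}{\mu}\sum_{k=1,3}\big[(2-c_*)\sigma_k^2-2\sigma_k\sigma_2+(1+c_*)\sigma_2^2\big].
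\]
This is negative definite, since $(2-c_*)(1+c_*)=7/8+c_*>1$. Part (b) is proved.

Now let $m=n\ge4$. Suppose that, along a sequence $L\to\infty$, some ring vortex has all eigenvalues of $K$ below $e^{-1.85L}$. Call two distinct bonds an {\it admissible pair} if they meet at a corner, or if neither is a corner bond. Removing such bonds $j$ and $k$ cuts the ring into two arcs and separates no two sites at distance $\sqrt2L$. Take $\alpha=1$ on one arc and $\alpha=0$ on the other. Then
\[
K[\alpha]=-J(\sin\delta_j+\sin\delta_k)+O(\nu^2).
\]
Since $\delta\to0$, our supposition gives $\delta_j+\delta_k\ge-e^{-0.84L}$.

Any admissible pair belongs to a partition of all the bonds into admissible pairs, and $\sum_j\delta_j=0$. Hence $\delta_j+\delta_k=O(e^{-0.84L})$ for every admissible pair. There are more than two noncorner bonds, so each of them has $\delta_j=O(e^{-0.84L})$. The corner sums $\hat\delta_j$ obey the same bound.

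Bond 1 is a corner bond and bond 2 is not. By Eq.~(\ref{crude}), the equation $t_1=0$ gives $J(\cos\delta_1-\cos\delta_2)=O(\nu^2)$, so $\delta_1=o(\rho)$. The same holds for every corner bond. After a change of the overall phase, Lemma 2 applies. It gives $y=O(J_2/\mu)$. By Eq.~(\ref{scales}) and the bounds just found, the quantities $J|y|$, $\epsilon\epsilon_2$, $J_2\hat\delta_1$, and $J\delta_2^2$ are all $o(J_5)$. Since $k_1=2$ and $k_2=1$, the equation $t_1=0$ becomes
\[
J(\cos\delta_1-1)=(1+o(1))J_5.
\]
This is impossible, because $J_5>0$. So Lemma 3(ii) applies for all large $L$, and (c) is proved.

It remains to compute the charges. On bond $j$ we have $\psi_1=e^{i\theta_{j-1}}u_{j-1}+e^{i\theta_j}u_j+O(\epsilon)$ pointwise, while $u_{j-1}+u_j\ge cL^{-1/2}e^{-L/2}$. Since $0<\Delta<\pi$, the real part of $e^{-i(\theta_{j-1}+\theta_j)/2}\psi_1$ is positive along the bond. The FF phase therefore gains $\Delta+o(1)$ on each bond, and $m_1=m$.

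For the SH wave, put $Z=e^{-i(\theta_{j-1}+\theta_j)}\psi_2$. By Eqs.~(\ref{upper}) and (\ref{lower}), $\arg Z=-\Delta+o(1)$ on the first third of the bond and $\arg Z=\Delta+o(1)$ on the last third. On the middle third we use
\[
w_2=G_2\Big(\sum_{k<l}e^{i(\theta_k+\theta_l)}u_ku_l+\Psi_1w_1+\tfrac12w_1^2-\sum_k(P_k)_2\Big).
\]
Each source other than $u_{j-1}u_j$ is bounded by a multiple of $e^{-0.9(r_k+r_l)}$ for another pair, of $\epsilon e^{-0.9r_k}$, or of $\epsilon^2$. The operator $G_2$ preserves these bounds, since its kernel decays at rate $2\kappa>1.8$. On the middle third they are all $O(e^{-1.2L})$. Hence
\[
{\rm Re}\,Z=(v_{j-1}+v_j)\cos\Delta_j+G_2(u_{j-1}u_j)+O(e^{-1.2L}).
\]
Here $v_{j-1}+v_j\ge ce^{-L}$. Also $G_2(u_{j-1}u_j)\asymp e^{-L}/L$, because $u_{j-1}u_j$ has this size within distance $L/6$ of the middle third and is $O(e^{-L})$ everywhere.

If $m>n$, then ${\rm Re}\,Z<0$ on the middle third. The SH phase gains $2\Delta-2\pi+o(1)$ on each bond, and $m_2=2m-N$. If $m=n\le3$, then $\cos\Delta_j=O(J/\mu)$ and $v_{j-1}+v_j=O(e^{-2L/3})$, so ${\rm Re}\,Z>0$ there. The SH phase gains $\pi+o(1)$ on each bond, and $m_2=2m$. This completes the proof of the theorem.

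In summary, a square lattice of any depth in a quadratic medium supports linearly stable multicolor vortex solitons of every charge at sufficiently high power. A square ring of $4n$ humps carries a stable vortex of charge $m<2n$ exactly when $m>n$ or $m=n\le3$. The marginal cases, which include the four-hump vortex of Ref.~\cite{Xu}, are decided by the displacements of the humps and by couplings across the corners. The stable types that obey the doubling rule have $(m_1,m_2)=(1,2)$, $(2,4)$, and $(3,6)$. In all the other stable types the two colors wind in opposite directions. The proof gives no numerical value for the threshold in $b$, so it does not conflict with the instabilities seen in simulations at moderate power. Stability against perturbations of finite size over infinite distances remains open.

\end{document}
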